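\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\stG}{\mathscr{G}}
\newcommand{\stP}{\mathscr{P}}
\newcommand{\stX}{\mathscr{X}}
\newcommand{\BBr}{\widetilde{\operatorname{Br}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\ra}{\rightarrow}
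\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The bigger Brauer group from a single section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A20, 14F22}

\begin{abstract}
Heinloth and Schr\"oer proved that on a noetherian algebraic stack $\stX$
with quasiaffine diagonal, every class in $H^2(\stX,\GG_m)$ is represented
by a central separable algebra. We give a short proof that rests on flat base
change, descent, and global generation on quasiaffine schemes.
The algebra is built from one section of one invertible sheaf.
On any noetherian stack, the existence of this section is necessary and
sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a noetherian scheme $X$. Azumaya algebras on $X$ have torsion classes
in $H^2(X,\GG_m)$, and Grothendieck \cite{GB} asked if all torsion classes
arise this way. By a theorem of Gabber they do in the presence of an ample
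invertible sheaf \cite{deJong}, but there are nonseparated counterexamples
\cite{EHKV}. Taylor \cite{Taylor} enlarged the supply of algebras by giving up
units and local freeness (see also \cite{CG}). His \emph{central separable
algebras} define the \emph{bigger Brauer group} $\BBr(X)\subset H^2(X,\GG_m)$.
Equality was established by Raeburn and Taylor \cite{RT} when every finite
subset of $X$ lies in an affine open set, and by Schr\"oer \cite{Schroeer}
when every pair of points does. Heinloth and Schr\"oer (\cite{HS}, Theorem 3.1)
finally obtained
$$
\BBr(\stX)=H^2(\stX,\GG_m)
$$
for all noetherian algebraic stacks $\stX$ with quasiaffine diagonal.

The purpose of this note is to give a direct proof of their theorem.
The construction fits into a few lines. Choose a smooth affine covering
$U\ra\stX$ over which a given gerbe has an object. The isomorphisms between its
two pullbacks define an invertible sheaf $\shL$ on $U\times_\stX U$. This scheme
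is quasiaffine, so $\shL$ has a section $f$ with $f(x,x)=1$. There are finitely
many sections $n_k$ of $\shL$ such that, locally in $(y,z)$, one can write
$$
f(x,z)=\sum_k\gamma_k(y,z)\circ n_k(x,y).
$$
Let $M$ be the module of all sections of $\shL$ that have such an expansion with
the same $n_k$. Then $M\otimes M^\vee$ descends to the required algebra on $\stX$.

The proof in \cite{HS}, which is the only earlier one known to us in this
generality, takes place on the gerbe itself. It shows that the gerbe is an
algebraic stack, decomposes sheaves on that stack by weight, identifies those
of weight zero, and studies sheaves with local invertible summands. It then
applies the approximation theorem for quasicoherent sheaves on noetherian
stacks (\cite{LMB}, Proposition 15.4). A comparison of big-\'etale and
lisse-\'etale cohomology serves to pass between the two sites. We invoke none of
these results, and never consider a sheaf on the gerbe. The role of the approximation
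theorem is taken over by one explicit kernel, treated in Lemma \ref{finite}.
The argument also locates the exact obstruction: without any
quasiaffineness hypothesis, the algebra exists if and only if the section $f$ does
(Theorem \ref{criterion}). We have not seen this criterion elsewhere.

Several ideas are borrowed. From \cite{HS} we keep the use of a direct image
from a covering, of global generation, and of the algebra $M\otimes M^\vee$.
The sheaf $\shL$ with its composition law is a bundle gerbe in the sense of
Murray \cite{Murray}, and occurs in \cite{Schroeer}, Section 3. Our twisted
sheaves are those of de Jong \cite{deJong} and Lieblich \cite{Lieblich},
written as bundle gerbe modules \cite{BCMMS}. The kernel in Lemma \ref{finite}
is Serre's construction of subcomodules (\cite{Serre1968}, \S 1), a device that
also underlies the approximation theorem just mentioned.

\section{Gerbes on an affine covering}
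\label{gerbes}

In this section we replace a gerbe by an invertible sheaf with a composition
law, and prove the finiteness statement needed later.

Let $\stX$ be a noetherian algebraic stack over a scheme $S$, in the sense of
\cite{LMB}. We use the site of algebraic spaces over $\stX$ with \'etale
coverings. Everything below applies verbatim to the lisse-\'etale site, so
cohomology may be taken on either. The group $H^2(\stX,\GG_m)$ classifies
$\GG_m$-gerbes up to equivalence (\cite{Giraud}, Chapter IV, \S 3.4).

Fix a $\GG_m$-gerbe $\stG$. Since $\stX$ is quasicompact and $\stG$ is locally
nonempty, we can choose a smooth surjection $u:U=\Spec(R)\ra\stX$ and an object
$e$ of $\stG$ over $U$. The ring $R$ is noetherian. The fiber powers $U^n$ over
$\stX$, which are the powers of $U$ in our site, are noetherian algebraic spaces,
and the projections between them are flat. Pullbacks along projections are
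indicated by subscripts, as in $e_i=\pr_i^*e$ or $\shL_{ij}=\pr_{ij}^*\shL$,
and $\delta:U\ra U^2$ denotes the diagonal. The word ``local'' refers to the
\'etale topology.

We use three standard facts.
\begin{enumerate}
\item[(a)] \emph{Flat base change.} Direct images along quasicompact
quasiseparated morphisms preserve quasicoherence and commute with flat base
change (\cite{Stacks}, Tags 03M9 and 073K). Number the factors of $U^{n+1}$ by
$0,\ldots,n$, and let $p:U^{n+1}\ra U^n$ omit the factor $0$. For quasicoherent
$\shK$ on $U^2$ we thus have, on $U^n$,
$$
(\pr_{2*}\shK)_i=p_*(\shK_{0i}),\qquad 1\leq i\leq n.
$$
\item[(b)] \emph{Descent.} Quasicoherent sheaves on $\stX$ are equivalent,
via $u^*$, to quasicoherent sheaves $\shB$ on $U$ with an isomorphism
$\theta:\shB_1\ra\shB_2$ satisfying $\theta_{13}=\theta_{23}\theta_{12}$
(\cite{LMB}, Proposition 13.2.4). As $u^*$ respects tensor products, the same
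holds for algebras.
\item[(c)] \emph{Global generation.} A quasicoherent sheaf on a quasiaffine
scheme is generated by its global sections (\cite{EGAII}, Proposition 5.1.2).
\end{enumerate}

The isomorphisms $e_1\ra e_2$ form a $\GG_m$-torsor on $U^2$. Hence they are the
local generators of an invertible sheaf $\shL$. Composition in $\stG$ gives an
associative law
$$
\shL_{23}\otimes\shL_{12}\stackrel{\sim}{\lra}\shL_{13},\qquad
\gamma'\otimes\gamma\longmapsto\gamma'\gamma,
$$
and the generator $\id_e$ gives an identification $\delta^*\shL=\O_U$.
These data determine the gerbe:

\begin{lemma}
\label{determines}
Let $\stG'$ be another $\GG_m$-gerbe, with an object $e'$ over $U$ and resulting
invertible sheaf $\shL'$. If there is an isomorphism $\shL\ra\shL'$ respecting
composition, then $\stG$ and $\stG'$ are equivalent $\GG_m$-gerbes.
\end{lemma}

\proof
Let $\stP$ be the prestack whose objects over $T$ are the morphisms $x:T\ra U$
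in our site, and whose arrows $x\ra y$ are the generators of $(x,y)^*\shL$.
It depends only on $\shL$ and the composition law. The functor $\stP\ra\stG$,
$x\mapsto x^*e$ is fully faithful and respects the action of $\GG_m$ on arrows.
It is locally essentially surjective, because smooth surjections have local
sections and any two objects of a gerbe are locally isomorphic. So $\stG$ is
the stack associated to $\stP$, and likewise $\stG'$.
\qed

\begin{definition}
A \emph{twisted sheaf} is a quasicoherent sheaf $\shF$ on $U$ with an isomorphism
$\shL\otimes\shF_1\ra\shF_2$, written $\gamma\otimes s\mapsto\gamma s$, such that
$\gamma'(\gamma s)=(\gamma'\gamma)s$ holds on $U^3$.
\end{definition}

The pullback of this isomorphism along $\delta$ is the identity of $\shF$.
Indeed, it is an automorphism, and restricting the associative law to the
diagonal of $U^3$ shows that it is idempotent. For a quasicoherent subsheaf
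$\shN\subset\shF$, flatness ensures that $\shL\otimes\shN_1$ maps isomorphically
onto a subsheaf $\shL\shN_1\subset\shF_2$. If $\shL\shN_1=\shN_2$, then $\shN$ is
itself a twisted sheaf, and we call it a \emph{twisted subsheaf}.

\begin{lemma}
\label{finite}
Every global section $f$ of a twisted sheaf $\shF$ lies in a coherent twisted
subsheaf $\shM\subset\shF$.
\end{lemma}

\proof
Take an \'etale covering of $U^2$ by finitely many affine schemes. On each of
them, the section $\pr_2^*f$ of $\shF_2=\shL\shF_1$ is a finite sum
$\sum\gamma_k\pr_1^*(n_k)$, with sections $\gamma_k$ of $\shL$ and
$n_k\in\Gamma(U,\shF)$. Let $\shN\subset\shF$ be the coherent subsheaf generated
by all the $n_k$ that occur, and put
$$
\shM=\ker\bigl(\shF\lra\pr_{2*}(\shF_2/\shL\shN_1)\bigr).
$$
This sheaf is quasicoherent. Its global sections are those $s$ for which
$\pr_2^*s$ comes from $\shL\otimes\shN_1$, and $f$ is among them. Pulling this
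condition back along $\delta$, we see that every such $s$ lies in $\shN$.
Thus $\shM\subset\shN$, and $\shM$ is coherent because $R$ is noetherian.

Now pull the kernel back along the flat maps $\pr_i:U^2\ra U$. By (a), a local
section $s$ of $\shF_i$ lies in $\shM_i$ if and only if $p^*s$ lies in
$\shL_{0i}\shN_0$, where $p:U^3\ra U^2$. For a local generator $\gamma$ of
$\shL=\shL_{12}$, associativity gives
$$
\gamma(\shL_{01}\shN_0)=(\gamma\shL_{01})\shN_0=\shL_{02}\shN_0.
$$
Hence $s$ lies in $\shM_1$ if and only if $\gamma s$ lies in $\shM_2$.
In other words, $\shL\shM_1=\shM_2$.
\qed

\section{Central separable algebras from sections}
\label{algebras}

In this section we recall the definition of the bigger Brauer group, and
decide in terms of $\shL$ whether it contains the class of $\stG$.

Let $\shA$ be a quasicoherent algebra on $\stX$, possibly without unit.
A \emph{splitting} of $\shA$ over $t:T\ra\stX$ consists of quasicoherent sheaves
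$\shM,\shH$ on $T$, a surjection $\Phi:\shH\otimes\shM\ra\O_T$, and an isomorphism
of algebras $\psi:\shM\otimes\shH\ra t^*\shA$, where the source has the product
$$
(m\otimes h)(m'\otimes h')=\Phi(h\otimes m')\,m\otimes h'.
$$
An isomorphism of splittings is a pair of isomorphisms $\sigma:\shM\ra\shM'$ and
$\tau:\shH\ra\shH'$ with $\psi'\circ(\sigma\otimes\tau)=\psi$.

\begin{definition}
The algebra $\shA$ is \emph{central separable} if it has a splitting over some
smooth surjection $T\ra\stX$.
\end{definition}

The class of such an algebra is defined as follows. Any two splittings are
locally isomorphic, and the automorphisms of a splitting are the pairs
$(\lambda,\lambda^{-1})$ with $\lambda$ a unit (\cite{RT}, Lemmas 2.3 and 2.4).
So the splittings form a $\GG_m$-gerbe $\Split(\shA)$, with class
$[\shA]\in H^2(\stX,\GG_m)$. These classes generate the \emph{bigger Brauer group}
$\BBr(\stX)$. In fact they exhaust it, since tensor products and opposite
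algebras yield sums and inverses.

\begin{theorem}
\label{criterion}
Let $\stG$ be a $\GG_m$-gerbe on a noetherian algebraic stack $\stX$, and let
$U$ and $\shL$ be as in Section \ref{gerbes}. The following are equivalent:
\begin{enumerate}
\item[(i)] There is a section $f\in\Gamma(U^2,\shL)$ with $\delta^*f=1$.
\item[(ii)] We have $\stG\simeq\Split(\shA)$ for a coherent central separable
algebra $\shA$.
\item[(iii)] We have $\stG\simeq\Split(\shA)$ for a central separable algebra $\shA$.
\end{enumerate}
\end{theorem}

\proof
We start with (i)$\Rightarrow$(ii), the only implication needed for the main
theorem. Put $\shE=\pr_{2*}\shL$. By (a) we have $\shE_i=p_*\shL_{0i}$ on $U^2$
and on $U^3$. So composition $\shL_{12}\otimes\shL_{01}\ra\shL_{02}$, being
bijective and associative, makes $\shE$ into a twisted sheaf.
By Lemma \ref{finite}, its section $f$ lies in a coherent twisted subsheaf $\shM$.
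Let $\shH=\shM^\vee$, and let $\Phi:\shH\otimes\shM\ra\O_U$ be evaluation.
The $R$-linear form $s\mapsto\delta^*s$ on $\Gamma(U,\shM)\subset\Gamma(U^2,\shL)$
sends $f$ to $1$, so $\Phi$ is surjective.

We now descend the algebra $\shB=\shM\otimes\shH$. Since $\shM$ is finitely
presented and the projections are flat, $\shH_i=(\shM_i)^\vee$. A local generator
$\gamma$ of $\shL$ therefore gives isomorphisms
$$
\sigma_\gamma:\shM_1\lra\shM_2,\quad s\longmapsto\gamma s,
\qquad\text{and}\qquad
\tau_\gamma=(\sigma_\gamma^{-1})^\vee:\shH_1\lra\shH_2.
$$
They preserve evaluation, so $\sigma_\gamma\otimes\tau_\gamma$ is an isomorphism
of algebras. The pair $(\sigma_\gamma,\tau_\gamma)$ is compatible with composition
in $\gamma$, and is multiplied by $(\lambda,\lambda^{-1})$ when $\gamma$ is
multiplied by a unit $\lambda$. Consequently the maps
$\sigma_\gamma\otimes\tau_\gamma$ do not depend on $\gamma$, and glue to an
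isomorphism $\theta:\shB_1\ra\shB_2$ with $\theta_{13}=\theta_{23}\theta_{12}$.
By (b), there is a coherent algebra $\shA$ on $\stX$ and an isomorphism
$\psi:\shB\ra u^*\shA$ with $\psi_2\circ\theta=\psi_1$.

Thus $e'=(\shM,\shH,\Phi,\psi)$ is a splitting over $U$, and $\shA$ is central
separable. The equation $\psi_2\circ\theta=\psi_1$ says precisely that
$(\sigma_\gamma,\tau_\gamma)$ is an isomorphism $e'_1\ra e'_2$. As just noted,
the map $\gamma\mapsto(\sigma_\gamma,\tau_\gamma)$ is $\GG_m$-equivariant, hence
an isomorphism of torsors, and respects composition.
Lemma \ref{determines} gives $\stG\simeq\Split(\shA)$.

Clearly (ii) implies (iii). For (iii)$\Rightarrow$(i), we may regard $e$ as a
splitting $(\shM,\shH,\Phi,\psi)$. Since $U$ is affine, there are global sections
$h_k,m_k$ with $\sum\Phi(h_k\otimes m_k)=1$. A local generator of $\shL$ is now
a pair $\gamma=(\sigma,\tau)$, and the expression
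$$
\sum_k\Phi_1\bigl(\pr_1^*h_k\otimes\sigma^{-1}(\pr_2^*m_k)\bigr)\cdot\gamma
$$
is unchanged when $\gamma$ is multiplied by a unit. It therefore defines a
global section $f$ of $\shL$. On the diagonal we may take $\gamma=\id_e$, which
shows $\delta^*f=1$.
\qed

\section{Stacks with quasiaffine diagonal}
\label{quasiaffine}

We can now deduce the theorem of Heinloth and Schr\"oer.

\begin{theorem}
\label{main}
If a noetherian algebraic $S$-stack $\stX$ has quasiaffine diagonal, then every
element of $H^2(\stX,\GG_m)$ is the class of a coherent central separable algebra.
In particular, $\BBr(\stX)=H^2(\stX,\GG_m)$.
\end{theorem}

The hypothesis on the diagonal holds for all Deligne--Mumford stacks
(\cite{LMB}, Lemma 4.2), so we recover the following case as well.

\begin{corollary}
The equality $\BBr(\stX)=H^2(\stX,\GG_m)$ holds for noetherian schemes, algebraic
spaces and Deligne--Mumford stacks.
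\end{corollary}

\emph{Proof of Theorem \ref{main}:}
Represent the class by a gerbe $\stG$, and choose $U=\Spec(R)$ and $\shL$ as in
Section \ref{gerbes}. The morphism $U\ra S$ is quasiaffine, because open subsets
of a noetherian affine scheme are quasiaffine. The two arrows
$U^2\ra U\times_SU\ra U$ are base changes of the diagonal of $\stX$ and of
$U\ra S$, respectively, so $U^2$ is a quasiaffine scheme. By (c), the sheaf $\shL$
is generated by global sections, and their pullbacks generate $\delta^*\shL=\O_U$.
The image of the $R$-linear map $\delta^*:\Gamma(U^2,\shL)\ra R$ is therefore
the unit ideal. This is condition (i) of Theorem \ref{criterion}.
\qed

\medskip
The criterion also explains the counterexample at the end of \cite{HS},
Section 3, which goes back to Totaro \cite{Totaro}. Take an elliptic curve $E$
over an algebraically closed field $k$. Extensions $0\ra\GG_m\ra V\ra E\ra 0$
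correspond to invertible sheaves of degree zero on $E$ (\cite{Serre1975},
Chapter VII, \S 3), and each gives a $\GG_m$-gerbe $BV$ on $\stX=BE$. Choose
$U=\Spec(k)$, and let $e$ be the trivial $V$-torsor. Then $U^2=E$, and $\shL$ is
the invertible sheaf attached to $V$. If the extension is nontrivial, $\shL$ has
no nonzero section, so the class of $BV$ is not in $\BBr(BE)$. In \cite{HS} the
sheaf $\shL$ is taken to be of infinite order, and we see that this is not needed.
For Azumaya algebras on $BE$, compare \cite{Shin}, Section 4.

\begin{thebibliography}{99}

\bibitem{BCMMS}
P.\ Bouwknegt, A.\ Carey, V.\ Mathai, M.\ Murray, D.\ Stevenson:
Twisted K-theory and K-theory of bundle gerbes.
Comm.\ Math.\ Phys.\ 228 (2002).

\bibitem{CG}
S.\ Caenepeel, F.\ Grandjean:
A note on Taylor's Brauer group.
Pacific J.\ Math.\ 186 (1998), 13--27.

\bibitem{deJong}
A.J.\ de Jong:
A result of Gabber. Preprint.

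\bibitem{EHKV}
D.\ Edidin, B.\ Hassett, A.\ Kresch, A.\ Vistoli:
Brauer groups and quotient stacks.
Amer.\ J.\ Math.\ 123 (2001), 761--777.

\bibitem{Giraud}
J.\ Giraud:
Cohomologie non ab\'elienne.
Springer, Berlin, 1971.

\bibitem{EGAII}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique II.
Publ.\ Math.\ IH\'ES 8 (1961).

\bibitem{GB}
A.\ Grothendieck:
Le groupe de Brauer I--III.
In: Dix expos\'es sur la cohomologie des sch\'emas.
North-Holland, Amsterdam, 1968.

\bibitem{HS}
J.\ Heinloth, S.\ Schr\"oer:
The bigger Brauer group and twisted sheaves.
J.\ Algebra 322 (2009), 1187--1195. We refer to the version of March 2008,
arXiv:0803.3563.

\bibitem{LMB}
G.\ Laumon, L.\ Moret-Bailly:
Champs alg\'ebriques.
Springer, Berlin, 2000.

\bibitem{Lieblich}
M.\ Lieblich:
Twisted sheaves and the period-index problem.
Compos.\ Math.\ 144 (2008), 1--31.

\bibitem{Murray}
M.\ Murray:
Bundle gerbes.
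J.\ London Math.\ Soc.\ 54 (1996), 403--416.

\bibitem{RT}
I.\ Raeburn, J.\ Taylor:
The bigger Brauer group and \'etale cohomology.
Pacific J.\ Math.\ 119 (1985), 445--463.

\bibitem{Schroeer}
S.\ Schr\"oer:
The bigger Brauer group is really big.
J.\ Algebra 262 (2003), 210--225.

\bibitem{Serre1968}
J.-P.\ Serre:
Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es.
Publ.\ Math.\ IH\'ES 34 (1968), 37--52.

\bibitem{Serre1975}
J.-P.\ Serre:
Groupes alg\'ebriques et corps de classes.
Hermann, Paris, 1975.

\bibitem{Shin}
M.\ Shin:
The $\mathrm{Br}=\mathrm{Br}'$ question for some classifying stacks.
arXiv:2109.02758.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks Project. \texttt{stacks.math.columbia.edu}.

\bibitem{Taylor}
J.\ Taylor:
A bigger Brauer group.
Pacific J.\ Math.\ 103 (1982), 163--203.

\bibitem{Totaro}
B.\ Totaro:
The resolution property for schemes and stacks.
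J.\ Reine Angew.\ Math.\ 577 (2004), 1--22.

\end{thebibliography}

\end{document}
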